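\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conjecture}[thm]{Conjecture}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restate}[2]{\renewcommand{\reptitle}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\mathrm{wt}}

\title{A short proof of the Kakeya Set conjecture over $\mathbb{Z}/N\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that every Kakeya set in $(\Z/N\Z)^n$ has at least $(N/\tau(N))^n$ points, where $\tau(N)$ is the number of divisors of $N$. This implies both forms of Dhar's bound~\cite{Dhar}, which settled a conjecture of Hickman and Wright~\cite{HW}. For prime powers we follow Arsovski~\cite{Ars} in using a polynomial that vanishes at roots of unity, and we reach a contradiction from a single value of that polynomial. General $N$ then follows by double counting. The argument also recovers Dhar's bounds for $(m,\epsilon)$-Kakeya sets over $\Z/p^k\Z$, and a tensor power trick improves the main bound to $N^n/\tau(N)^{n-1}$.
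\end{abstract}

\section{Introduction}

Our subject is how small a subset of $(\Z/N\Z)^n$ can be if it contains lines in many directions. Throughout, $n\ge 1$ and $N=p_1^{k_1}\cdots p_r^{k_r}\ge 2$, with distinct primes $p_i$ and exponents $k_i\ge1$. We begin with the terminology.

\begin{define}[Directions and lines]
A direction in $(\Z/N\Z)^n$ is a vector $u$ that is non-zero modulo each $p_i$, taken up to multiplication by units. A line in direction $u$ is a set of the form $\{a+\lambda u\mid \lambda\in\Z/N\Z\}$.
\end{define}

\begin{define}[Kakeya and $(m,\epsilon)$-Kakeya sets]
Let $m\in\{1,\dots,N\}$ and $0<\epsilon\le1$. We call $S\subseteq(\Z/N\Z)^n$ an $(m,\epsilon)$-Kakeya set if at least an $\epsilon$ fraction of the directions have a line meeting $S$ in $m$ or more points. A Kakeya set is the case $m=N$, $\epsilon=1$.
\end{define}

Hickman and Wright~\cite{HW} made the following conjecture, which is now a theorem.

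\begin{conjecture}[Kakeya set conjecture over $\Z/N\Z$]\label{conj}
For each $n$ and each $\delta>0$ there is a $C_{n,\delta}>0$ such that, for all $N$, Kakeya sets in $(\Z/N\Z)^n$ have at least $C_{n,\delta}N^{n-\delta}$ points.
\end{conjecture}

The finite field version goes back to Wolff~\cite{Wolff} and was proved by Dvir~\cite{Dvir}. Polynomials vanishing to high order~\cite{SS,DKSS} raised the density bound over $\F_q$ to $(2-1/q)^{-n}$, and Bukh and Chao~\cite{BC} obtained $(2-1/q)^{-(n-1)}$. The rings $\Z/p^k\Z$ were proposed by Ellenberg, Oberlin and Tao~\cite{EOT} as a model with many scales. Dummit and Hablicsek~\cite{DH} treated the plane over these rings. In all dimensions, Dhar and Dvir~\cite{DD} settled square-free $N$, and Arsovski~\cite{ArsOld,Ars} settled prime powers. Dhar then proved the general case in the following form.

\begin{thm}[Kakeya set bounds over $\Z/N\Z$, {\cite[Theorem 1.9]{Dhar}}]\label{thm:dhar}
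If $S\subseteq(\Z/N\Z)^n$ is a Kakeya set, then
$$|S|\ge N^n\prod_{i=1}^r\big(2(k_i+\lceil\log_{p_i}n\rceil)\big)^{-n}.$$
If moreover every $p_i\ge n$, then
$$|S|\ge N^n\prod_{i=1}^r(k_i+1)^{-n}(1+n/p_i)^{-n}.$$
\end{thm}

Dhar's proof decodes the rows of a Vandermonde matrix over a truncated polynomial ring from Hasse derivatives. It bounds the rank of that matrix by a triangular factorization, and it combines the primes through rank inequalities for tensor products. The maximal estimates in~\cite{DharMax} build on the same tools. Arsovski's published proof~\cite{Ars}, adapted to positive characteristic by Salvatore~\cite{Sal}, is much shorter. However, it covers only $N=p^k$, and its density bound is about $(pnk)^{-n}/n!$, so it does not give Theorem~\ref{thm:dhar} even for prime $N$.

We give a direct proof of Theorem~\ref{thm:dhar}, with a better constant. It is convenient to record all the vectors along which a set is rich, and not only the directions.

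\begin{define}[The sets $D_m(S)$ and $D(S)$]
For $S\subseteq(\Z/N\Z)^n$, let $D_m(S)$ be the set of $u\in(\Z/N\Z)^n$ for which there is an $a$ such that $a+\lambda u\in S$ for at least $m$ values of $\lambda\in\Z/N\Z$. We write $D(S)=D_N(S)$.
\end{define}

With $\varphi$ denoting Euler's function, our bounds involve the multiplicative function
$$\kappa(N)=\sum_{e\mid N}\frac{\varphi(e)}{e}=\prod_{i=1}^r\Big(1+k_i\Big(1-\frac1{p_i}\Big)\Big)\le\prod_{i=1}^r(k_i+1)=\tau(N).$$

\begin{thm}[Counting rich vectors over $\Z/p^k\Z$]\label{thm:pk}
Let $q=p^k$ and $1\le m\le q$. Every $S\subseteq(\Z/q\Z)^n$ satisfies
$$|D_m(S)|\le\big(\kappa(q)\,q/m\big)^n\,|S|.$$
\end{thm}

This inequality is linear in both $|S|$ and $|D_m(S)|$. For that reason the case $m=q$ passes to composite moduli without loss, which gives our main theorem.

\begin{thm}[Kakeya set bounds for general $N$]\label{thm:main}
Every $S\subseteq(\Z/N\Z)^n$ satisfies $|D(S)|\le\kappa(N)^n|S|$. In particular, if $S$ is a Kakeya set, then
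$$|S|\ge\big(N/\kappa(N)\big)^n\ge N^n\prod_{i=1}^r(k_i+1)^{-n}.$$
\end{thm}

\begin{obs}
Since $k_i+1\le 2k_i$, Theorem~\ref{thm:main} implies both bounds of Theorem~\ref{thm:dhar}, with no condition on the primes. It implies Conjecture~\ref{conj} because $\tau(N)=O_\delta(N^\delta)$ for every $\delta>0$ {\em\cite[Theorem 315]{HardyWright}}.
\end{obs}

We also record two consequences, neither of which is needed for Theorem~\ref{thm:main}. The first implies both bounds in \cite[Theorem 1.8]{Dhar}.

\begin{cor}[$(m,\epsilon)$-Kakeya set bounds over $\Z/p^k\Z$]\label{cor:meps}
An $(m,\epsilon)$-Kakeya set in $(\Z/p^k\Z)^n$ has at least $\epsilon\,m^n/(k+1)^n$ points.
\end{cor}

\begin{cor}[Lowering the exponent]\label{cor:sharp}
A Kakeya set in $(\Z/N\Z)^n$ has at least $N^n/\kappa(N)^{n-1}$ points.
\end{cor}

For prime $N$, Corollary~\ref{cor:sharp} is the bound of Bukh and Chao~\cite{BC}. For odd $p$ and $k=1+p+\dots+p^s$, Dhar \cite[Theorem 1.11]{Dhar} constructs Kakeya sets in $(\Z/p^k\Z)^n$ of size $O_n(p^{kn}/k^{n-1})$. For those moduli the corollary is therefore sharp up to a factor depending only on $n$.

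\subsection{Proof Overview}

Let $q=p^k$. Take a primitive $q^2$-th root of unity $\omega$ in $\overline{\Q}_p$ and put $\zeta=\omega^q$. We represent a point $x\in S$ by $\zeta^x$, and a vector $u$ by a small $p$-adic neighbourhood of $\omega^u$. The image of a line $a+\lambda u$ lies on the curve $z\mapsto\zeta^az^u$, which enters that neighbourhood at $z=\omega$ whatever $a$ is. A small correction makes the curve pass through any chosen point of the neighbourhood. So a polynomial vanishing to high order on $\zeta^S$ is small on the whole neighbourhood whenever $u\in D_m(S)$.

We place a grid in the union of all these neighbourhoods. Lagrange interpolation shows that a normalized polynomial of low degree is large at some grid point. If $S$ is too small, then we can find such a polynomial that vanishes to high order on $\zeta^S$ and also vanishes at the grid points belonging to vectors outside $D_m(S)$. It is then small at every grid point, which is a contradiction.

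For general $N$ we slice $S$ using the Chinese remainder theorem, and replace points by vectors one prime at a time.

\subsection{Organization of the paper}

Section~\ref{sec:torus} defines the grid and proves the two estimates. Sections~\ref{sec:pk} and~\ref{sec:N} deduce Theorems~\ref{thm:pk} and~\ref{thm:main}. The two corollaries are proved in Section~\ref{sec:cor}.

\subsection{Acknowledgements}

Several ideas here come from earlier work. The embedding by $p$-power roots of unity, the curves $\zeta^az^u$, and the use of valuations in Lagrange's formula are Arsovski's~\cite{ArsOld,Ars}, and his published proof is the closest relative of ours. Vanishing to high order comes from~\cite{SS,DKSS} and was first used modulo $p^k$ in~\cite{Dhar}. Identity~\eqref{eq:coeff} is the coefficient formula for Alon's Combinatorial Nullstellensatz~\cite{Alon}, found in~\cite{Schauz,Lason,KP}, and the grid is in the spirit of Bhargava's $P$-orderings~\cite{Bha}. The slicing in Section~\ref{sec:N} rests on the observation of Dhar and Dvir~\cite{DD} that fixing one component of the direction leaves a Kakeya set in the other component. Tensor powers were applied to Kakeya sets in~\cite{Dvir,GR}.

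What we add is the corrected curve, which replaces the passage to characteristic $p$, and the perturbed grid, which removes the $\log_p n$. The extra zeros on the grid replace the random rotations of~\cite{Dhar}, and a count of slices replaces the tensor rank inequalities.

\section{Polynomial Method on the $p$-adic torus}\label{sec:torus}

In this section and the next, $q=p^k$ and $\kappa=\kappa(q)$. Let $K$ be an algebraic closure of $\Q_p$, let $v$ be its valuation scaled so that $v(p)=\varphi(q^2)$, and let $\cO=\{c\in K\mid v(c)\ge0\}$. The residue field of $\cO$ is $\overline{\F}_p$, which is infinite.

Fix a primitive $q^2$-th root of unity $\omega\in\cO$ and put $\zeta=\omega^q$. As $\xi$ runs over the roots of unity of order $p^e>1$, the numbers $1-\xi$ divide one another in $\cO$ and have product $p$. Each therefore has valuation $v(p)/\varphi(p^e)$. In our normalization this says
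\begin{equation}\label{eq:val}
v(\omega^j-1)=\gcd(j,q^2)\qquad\text{whenever } q^2\nmid j.
\end{equation}
In particular, $v(\zeta-1)=q$ and $v(\omega-\zeta^\lambda)=1$ for every integer $\lambda$.

We write $\zeta^x=(\zeta^{x_1},\dots,\zeta^{x_n})$ for $x\in(\Z/q\Z)^n$, and $\wt(\gamma)=\gamma_1+\dots+\gamma_n$ for $\gamma\in\Z_{\ge0}^n$.

\begin{define}[The grid]
Choose $y_0,y_1,\ldots\in\cO$ with pairwise distinct images in the residue field. For $j\ge0$ let $\bar j\in\{0,\dots,q-1\}$ be the remainder of $j$ modulo $q$, and set
$$g_j=\omega^{\bar j}+(\zeta-1)y_j\in\cO.$$
For $\gamma\in\Z_{\ge0}^n$ we write $g_\gamma=(g_{\gamma_1},\dots,g_{\gamma_n})$.
\end{define}

\begin{lem}[Spacing of the grid]\label{lem:space}
For $0\le l\le j$, the product $W_{j,l}=\prod_{0\le i\le j,\ i\ne l}(g_l-g_i)$ satisfies $v(W_{j,l})\le\kappa j$. In particular, the $g_j$ are distinct.
\end{lem}
\begin{proof}
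For $i\ne l$ we have $v(g_l-g_i)=\gcd(l-i,q)$. Indeed, if $\bar l=\bar i$, then $g_l-g_i$ is $\zeta-1$ times a unit. Otherwise \eqref{eq:val} gives $v(\omega^{\bar l}-\omega^{\bar i})=\gcd(l-i,q)<q$, and adding a multiple of $\zeta-1$ does not change this valuation. Next, the identity $\gcd(i,q)=\sum_{e\mid i,\ e\mid q}\varphi(e)$ gives
$$\sum_{i=1}^t\gcd(i,q)=\sum_{e\mid q}\varphi(e)\lfloor t/e\rfloor\le\kappa t.$$
Taking $t=l$ and $t=j-l$ and adding proves the bound.
\end{proof}

Our first estimate finds a grid point where a given polynomial is large.

\begin{lem}[A large value on the grid]\label{lem:large}
Suppose $f\in\cO[X_1,\dots,X_n]$ has degree at most $d$ and has a coefficient that is a unit. Then $v(f(g_\gamma))\le\kappa d$ for some $\gamma$ with $\wt(\gamma)\le d$.
\end{lem}
\begin{proof}
For $h\in K[z]$ put $\Delta_j(h)=\sum_{l=0}^jh(g_l)/W_{j,l}$. By Lagrange interpolation, this is the coefficient of $z^j$ in the remainder of $h$ modulo the monic polynomial $(z-g_0)\cdots(z-g_j)\in\cO[z]$. Hence $\Delta_j(z^e)$ always lies in $\cO$, and it equals $0$ for $e<j$ and $1$ for $e=j$.

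Write $f=\sum_\beta c_\beta X^\beta$. Among the exponents whose coefficient is a unit, choose $\alpha$ of largest weight. Applying $\Delta_{\alpha_i}$ in the $i$-th variable for each $i$ gives
\begin{equation}\label{eq:coeff}
\sum_{\gamma\le\alpha}\frac{f(g_\gamma)}{W_{\alpha_1,\gamma_1}\cdots W_{\alpha_n,\gamma_n}}=\sum_{\beta\ge\alpha}c_\beta\prod_{i=1}^n\Delta_{\alpha_i}(z^{\beta_i}),
\end{equation}
where the inequalities are coordinatewise. On the right, the term $\beta=\alpha$ is the unit $c_\alpha$, and every other term has positive valuation by the choice of $\alpha$. So the right side is a unit, and some term on the left has valuation at most $0$. For that $\gamma$, Lemma~\ref{lem:space} gives $v(f(g_\gamma))\le\kappa\,\wt(\alpha)\le\kappa d$.
\end{proof}

The second estimate is the only place in the prime power case where lines are used.

\begin{define}[Vanishing to order $b$]
A polynomial $f\in K[X_1,\dots,X_n]$ vanishes to order $b$ at $P\in K^n$ if $f(P+X)$ has no monomial of degree less than $b$. This amounts to $\binom{b+n-1}{n}$ homogeneous linear conditions on $f$.
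\end{define}

\begin{lem}[Small values from rich lines]\label{lem:small}
Let $S\subseteq(\Z/q\Z)^n$ and $1\le m\le q$. Suppose $f\in\cO[X_1,\dots,X_n]$ vanishes to order $b$ at $\zeta^x$ for every $x\in S$. If $\gamma\bmod q$ lies in $D_m(S)$, then $v(f(g_\gamma))\ge bm$.
\end{lem}
\begin{proof}
Let $u=(\bar\gamma_1,\dots,\bar\gamma_n)$. Choose $a$ and a set $\Lambda\subseteq\Z/q\Z$ of size $m$ such that $a+\lambda u\in S$ for all $\lambda\in\Lambda$. Put $H(z)=\prod_{\lambda\in\Lambda}(z-\zeta^\lambda)$, so that $v(H(\omega))=m\le q$. Define a curve $C=(C_1,\dots,C_n)$ by
$$C_i(z)=\zeta^{a_i}z^{u_i}+\frac{g_{\gamma_i}-\zeta^{a_i}\omega^{u_i}}{H(\omega)}\,H(z).$$
The numerator is divisible by $\zeta-1$, which has valuation $q$, so $C_i\in\cO[z]$. By construction,
$$C(\omega)=g_\gamma\qquad\text{and}\qquad C(\zeta^\lambda)=\zeta^{a+\lambda u}\quad\text{for }\lambda\in\Lambda.$$
Thus $f(C(z))\in\cO[z]$ is divisible in $K[z]$ by $(z-\zeta^\lambda)^b$ for each $\lambda\in\Lambda$, and hence by $H(z)^b$. Since $H\in\cO[z]$ is monic, the quotient lies in $\cO[z]$. Setting $z=\omega$ gives $v(f(g_\gamma))\ge b\,v(H(\omega))=bm$.
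\end{proof}

\section{Kakeya Set bounds over $\Z/p^k\Z$}\label{sec:pk}

\begin{restate}{Theorem}{thm:pk}
Let $q=p^k$ and $1\le m\le q$. Every $S\subseteq(\Z/q\Z)^n$ satisfies
$$|D_m(S)|\le\big(\kappa(q)\,q/m\big)^n\,|S|.$$
\end{restate}
\begin{proof}
Let $s$ be a positive integer, and set $d=q(s+n)$ and $b=\lfloor\kappa d/m\rfloor+1$, so that $bm>\kappa d$. Let $\Gamma$ be the set of $\gamma\in\Z_{\ge0}^n$ with $\wt(\gamma)\le d$. Let $\Gamma'$ consist of those $\gamma\in\Gamma$ with $\gamma\bmod q\in D_m(S)$.

\begin{claim}
$|\Gamma'|\le|S|\binom{b+n-1}{n}$.
\end{claim}
\begin{proof}
Suppose not. The polynomials over $K$ of degree at most $d$ form a space of dimension $|\Gamma|$. Ask that $f$ vanish to order $b$ at $\zeta^x$ for every $x\in S$, and that $f(g_\gamma)=0$ for every $\gamma\in\Gamma\setminus\Gamma'$. These are fewer than $|\Gamma|$ linear conditions, so there is a solution $f\neq0$. After dividing by a coefficient of least valuation, $f$ has coefficients in $\cO$ and one of them is $1$.

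Now $v(f(g_\gamma))>\kappa d$ for every $\gamma\in\Gamma$. This holds by Lemma~\ref{lem:small} if $\gamma\in\Gamma'$, and because $f(g_\gamma)=0$ otherwise. That contradicts Lemma~\ref{lem:large}.
\end{proof}

View $D_m(S)$ as a subset of $\{0,\dots,q-1\}^n$. The vectors $u+q\beta$ with $u\in D_m(S)$, $\beta\in\Z_{\ge0}^n$ and $\wt(\beta)\le s$ are distinct elements of $\Gamma'$. Therefore
$$|D_m(S)|\binom{s+n}{n}\le|S|\binom{b+n-1}{n}.$$
As $s\to\infty$ we have $b/s\to\kappa q/m$, and the theorem follows.
\end{proof}

\section{Kakeya Set bounds over $\Z/N\Z$ for general $N$}\label{sec:N}

\begin{restate}{Theorem}{thm:main}
Every $S\subseteq(\Z/N\Z)^n$ satisfies $|D(S)|\le\kappa(N)^n|S|$. In particular, if $S$ is a Kakeya set, then
$$|S|\ge\big(N/\kappa(N)\big)^n\ge N^n\prod_{i=1}^r(k_i+1)^{-n}.$$
\end{restate}
\begin{proof}
We induct on $r$. For $r=1$, take $m=q$ in Theorem~\ref{thm:pk}. For $r>1$, write $N=N_1N_2$ with $N_1,N_2>1$ coprime, and put $R_i=\Z/N_i\Z$. The Chinese remainder theorem identifies $\Z/N\Z$ with $R_1\times R_2$. For $y\in R_2^n$ and $u\in R_1^n$ define
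$$S_y=\{x\in R_1^n\mid(x,y)\in S\},\qquad T_u=\{y\in R_2^n\mid u\in D(S_y)\}.$$
If $(u,w)\in D(S)$, then $S$ contains a product $(a+R_1u)\times(a'+R_2w)$. Every $y\in a'+R_2w$ then lies in $T_u$, so $w\in D(T_u)$. Applying the inductive hypothesis to each $T_u$ and then to each $S_y$ gives
$$|D(S)|\le\sum_u|D(T_u)|\le\kappa(N_2)^n\sum_u|T_u|=\kappa(N_2)^n\sum_y|D(S_y)|\le\kappa(N_2)^n\kappa(N_1)^n\sum_y|S_y|.$$
The last expression is $\kappa(N)^n|S|$, which completes the induction.

Finally, every vector in $(\Z/N\Z)^n$ is a scalar multiple of a direction. This is clear for prime powers, and follows in general from the Chinese remainder theorem. Hence a Kakeya set has $|D(S)|=N^n$.
\end{proof}

\section{Two further bounds}\label{sec:cor}

\begin{restate}{Corollary}{cor:meps}
An $(m,\epsilon)$-Kakeya set in $(\Z/p^k\Z)^n$ has at least $\epsilon\,m^n/(k+1)^n$ points.
\end{restate}
\begin{proof}
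Let $S$ be such a set and put $q=p^k$. For $n=1$ we have $|S|\ge m$, so assume $n\ge2$. Exactly $(1-p^{-n})q^n$ vectors represent directions, and all directions have the same number of representatives. So $|D_m(S)|\ge\epsilon(1-p^{-n})q^n$, and Theorem~\ref{thm:pk} gives $|S|\ge\epsilon(1-p^{-n})(m/\kappa(q))^n$. It remains to note that
$$\Big(\frac{\kappa(q)}{k+1}\Big)^n\le\frac{\kappa(q)}{k+1}=1-\frac{k}{(k+1)p}\le1-\frac1{2p}\le1-p^{-n}.\qedhere$$
\end{proof}

\begin{restate}{Corollary}{cor:sharp}
A Kakeya set in $(\Z/N\Z)^n$ has at least $N^n/\kappa(N)^{n-1}$ points.
\end{restate}
\begin{proof}
Let $S$ be a Kakeya set and put $R=\Z/N\Z$. The case $n=1$ is trivial, so assume $n\ge2$. For $\lambda\in R$ let $S_\lambda=\{x\in R^{n-1}\mid(\lambda,x)\in S\}$. For each $u\in R^{n-1}$, the line in direction $(1,u)$ supplies a point $a(u)$ with $a(u)+\lambda u\in S_\lambda$ for all $\lambda$. Given $t\ge1$, consider
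$$T=\bigcup_{\lambda\in R}\ \prod_{\mu\in R}(S_{\lambda+\mu})^t\subseteq R^{(n-1)Nt}.$$
Let $U=(u_{\mu,j})_{\mu\in R,\,1\le j\le t}$ be any vector of this space, and put $A=(a(u_{\mu,j})+\mu u_{\mu,j})_{\mu,j}$. Then $A+\lambda U\in T$ for all $\lambda\in R$, so $T$ is a Kakeya set. The $N$ products in the union have the same size, so Theorem~\ref{thm:main} gives
$$N\prod_{\mu\in R}|S_\mu|^t\ge|T|\ge\big(N/\kappa(N)\big)^{(n-1)Nt}.$$
Taking $Nt$-th roots and letting $t\to\infty$ shows that the geometric mean of the $|S_\mu|$ is at least $(N/\kappa(N))^{n-1}$. The same lower bound then holds for their arithmetic mean, which is $|S|/N$.
\end{proof}

\end{document}
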